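# CONJUGACY IN PARAFREE GROUPS

Claude

*Autonomous unpublished manuscript*

*Mathematics Subject Classification* (2020): 20E26, 20E18, 20E45, 20F14

*Keywords*: parafree group, conjugacy $p$-separability, conjugacy distinguished subgroup, free pro-$p$ group, free $\mathbb Q$-group

**Abstract.** A group is *parafree* if it is residually nilpotent and has the same lower central quotients as a free group. We prove that every finitely generated parafree group is conjugacy $p$-separable for every prime $p$. More generally, a finitely generated residually $p$ group is conjugacy $p$-separable whenever its pro-$p$ completion is free. In such a group every finitely generated subgroup that is closed in the pro-$p$ topology is conjugacy $p$-distinguished, and conjugacy of these subgroups is detected by the finite $p$-quotients. We also prove that conjugacy in a free $\mathbb Q$-group is detected by its torsion-free nilpotent quotients.

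## 1. Introduction

This paper deals with the following question: if a group cannot be told apart from a free group by its nilpotent quotients, do those quotients determine which of its elements are conjugate? We first fix the terminology.

Throughout, $p$ is a prime. A group $\Gamma$ is *residually $p$* if it embeds in its pro-$p$ completion $\Gamma_{\hat p}$. We then regard $\Gamma$ as a subgroup of $\Gamma_{\hat p}$ and write $\bar X$ for the closure there of a subset $X$. A subgroup $H$ is closed in the pro-$p$ topology of $\Gamma$ exactly when $\bar H\cap\Gamma=H$. We put $x^g=g^{-1}xg$, and we denote the Frattini subgroup of a pro-$p$ group $F$ by $\Phi(F)$.

The group $\Gamma$ is *conjugacy $p$-separable* if elements that are conjugate in all its finite $p$-quotients are conjugate in $\Gamma$. By compactness, this says that elements of $\Gamma$ conjugate in $\Gamma_{\hat p}$ are conjugate in $\Gamma$. Similarly, a subgroup $H$ is *conjugacy $p$-distinguished* if every element of $\Gamma$ that is conjugate in $\Gamma_{\hat p}$ into $\bar H$ is conjugate in $\Gamma$ into $H$ (cf. [21]).

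Baumslag [4] introduced parafree groups, and showed that they need not be free. We call a group *$p$-parafree* if it is finitely generated and residually $p$, and its pro-$p$ completion is a free pro-$p$ group. Finitely generated torsion-free nilpotent groups are residually $p$ [10], so a finitely generated parafree group is $p$-parafree for every $p$.

Free groups are conjugacy $p$-separable (cf. [15], Proposition I.4.8). So are orientable surface groups [19] and right-angled Artin groups [22]. The proofs use normal forms or splittings of the groups, and the definition of a parafree group provides neither. A parafree group that is hyperbolic and virtually compact special is conjugacy separable by [16], but the finite quotients obtained there need not be nilpotent. Moreover, Bridson and Reid [5], answering a question of Baumslag, found two finitely presented residually torsion-free nilpotent groups with the same nilpotent quotients, only one of which has solvable conjugacy problem. To our knowledge the question above has not been settled before. Our first result answers it for all finitely generated groups.

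**Theorem A.** *Every $p$-parafree group $\Gamma$ is conjugacy $p$-separable. More precisely, if $1\ne x\in\Gamma$, $\gamma\in\Gamma_{\hat p}$ and $x^\gamma\in\Gamma$, then $\gamma\in\overline{\langle x\rangle}\,\Gamma$. In particular, two elements of a finitely generated parafree group are conjugate if and only if they are conjugate in all its nilpotent quotients.*

Finite presentability is not assumed. The next two results concern subgroups. For free groups, the last assertion of Theorem B is a case of a theorem of Ribes and Zalesskii ([21], Theorem A). For conjugacy of subgroups of free-by-finite groups, see [6].

**Theorem B.** *Let $\Gamma$ be a $p$-parafree group and let $H$ be a finitely generated subgroup, closed in the pro-$p$ topology. If $1\neq x\in\Gamma$, $\gamma\in\Gamma_{\hat p}$ and $x^\gamma\in\bar H$, then $\gamma\in\Gamma\bar H$. In particular, $H$ is conjugacy $p$-distinguished.*

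**Theorem C.** *Let $\Gamma$ and $H$ be as in Theorem B, and let $K\le\Gamma$.*

(a) *If $K$ is conjugate into $H$ in every finite $p$-quotient of $\Gamma$, then $K$ is conjugate into $H$ in $\Gamma$.*

(b) *If $K$ is closed in the pro-$p$ topology and is conjugate to $H$ in every finite $p$-quotient of $\Gamma$, then $K$ is conjugate to $H$ in $\Gamma$.*

A *$\mathbb Q$-group* is a group in which every element has a unique $n$-th root for every $n\ge1$. These groups form a variety of algebras, whose free objects were first studied by Baumslag [2]. Jaikin-Zapirain [12] proved Baumslag's conjecture that free $\mathbb Q$-groups are residually torsion-free nilpotent. His theorem is the case of the following one in which one of the two elements is trivial, and our proof uses his work.

**Theorem D.** *Two elements of a free $\mathbb Q$-group are conjugate if and only if they are conjugate in all its torsion-free nilpotent quotients.*

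The proof of Theorem A runs as follows. We differentiate the equation $x^\gamma=y$ with a Fox derivative twisted by a character, and substitute a root of $x$ for the twisting variable. This removes the derivative of $\gamma$. What remains is a power series identity, linear in $\gamma$, whose coefficients satisfy a linear recurrence. Over a suitable division ring the recurrence turns this identity into a finite one, from which the coset of $\gamma$ can be read off.

## 2. Linear recurrences

In this section we prove the algebraic statement on which Theorem A rests. The idea of studying an abstract subgroup of a free pro-$p$ group through a division ring containing the completed group algebra is due to Jaikin-Zapirain [12]. We give a direct construction of the ring that we need.

Let $F$ be a nontrivial free pro-$p$ group of finite rank and let $k=\mathbb F_p$. The completed group algebra $\Lambda=k[[F]]$ is a complete local ring, whose maximal ideal is the augmentation ideal $I$. It contains the ordinary group algebra $k[F]$ of the abstract group $F$.

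Let $F=N_1\ge N_2\ge\cdots$ be the closed lower central series. Its factors are torsion-free and its intersection is trivial. Put $F_c=F/N_{c+1}$ and $\Lambda_c=k[[F_c]]$. Since $F_c$ is a torsion-free $p$-adic analytic group, $\Lambda_c$ is left and right Noetherian (cf. [7], Chapter 7) and has no zero divisors ([1], Theorem C). Let $E_c$ be its Ore division ring of fractions. As $F_c$ is torsion-free nilpotent, $k[F_c]$ is also an Ore domain. Let $Q_c\subseteq E_c$ be its division ring of fractions.

Let $E$ be the ultraproduct of the $E_c$ with respect to a nonprincipal ultrafilter. It is a division ring. The maps $\Lambda\to\Lambda_c$ define an embedding of $\Lambda$ in $E$, and we regard $\Lambda$ as a subring of $E$.

The proof of the first lemma uses a construction of Eizenbud and Lichtman [8].

**1. Lemma.** *Let $\Gamma$ be an abstract subgroup of $F$. There is a division subring $D$ of $E$ containing $k[\Gamma]$ with the following property: if $g_1,\dots,g_m\in F$ lie in distinct cosets $g_i\Gamma$ and $\sum g_id_i=0$ with $d_i\in D$, then all $d_i$ are zero.*

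*Proof.* Order each torsion-free abelian group $N_c/N_{c+1}$. The resulting lexicographic orders on $F$ and on the $F_c$ are bi-invariant, and the projections $\pi_c:F\to F_c$ are non-decreasing. Let $k((F))$ and $k((F_c))$ be the Malcev–Neumann division rings of series with well-ordered support.

We use two facts from [18]. If $X$ and $Y$ are well-ordered subsets of an ordered group, then each element of the group has only finitely many expressions $ab$ with $a\in X$, $b\in Y$. If $X$ is well-ordered and consists of elements greater than $1$, then each element of the group is the product of only finitely many finite sequences of elements of $X$.

Let $S_c$ be the set of series in $k((F))$ whose support meets every fibre of $\pi_c$ in a finite set. Then $S_c\subseteq S_{c+1}$. The image under $\pi_c$ of a well-ordered set is well-ordered. So, by the first fact, $S_c$ is a ring, and summation over fibres is a ring homomorphism $\pi_c:S_c\to k((F_c))$.

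We claim that $S=\bigcup_cS_c$ is a division ring. Let $0\ne f\in S$ and let $g$ be the least element of its support. For large $c$ we have $f\in S_c$, and $g$ is the only element of the support in its fibre. Then $f=\lambda g(1-h)$, where $0\neq\lambda\in k$, $h\in S_c$, and $\pi_c$ maps the support of $h$ to elements greater than $1$. By the second fact, $(1-h)^{-1}=\sum_{i\ge0}h^i$ lies in $S_c$. This proves the claim.

By the universal property of Ore localization, $Q_c$ embeds in $k((F_c))$ over $k[F_c]$. Let $S'$ consist of those $f\in S$ for which $\pi_c(f)\in Q_c$ for all large $c$. This is a division subring of $S$ containing $k[F]$. The map $f\mapsto(\pi_c(f))_c$ is a ring homomorphism $S'\to E$ that extends the inclusion of $k[F]$. It is injective because $S'$ is a division ring.

Let $D$ be the image of the division ring of those $f\in S'$ whose support lies in $\Gamma$. A relation $\sum g_id_i=0$ in $E$ comes from a relation in $S'$ whose terms have disjoint supports. Hence every term vanishes. $\square$

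**2. Proposition.** *Let $\Gamma$ and $D$ be as in Lemma 1. Let $u$ be a row, $B$ a square matrix and $v$ a column, all of the same size and with entries in $\Lambda\cap D$, and put $a_i=uB^iv$. Let $s,\gamma\in F$ with $s\ne1$, and put $T=s-1$. If*
$$\sum_{i\ge0}T^i\gamma a_i=1$$
*in $\Lambda$, then $\gamma\in\langle s\rangle\Gamma$.*

*Proof.* Since $T\in I$, the series $\ell=\sum_{i\ge0}T^i\gamma uB^i$ converges to a row over $\Lambda$. By hypothesis $\ell v=1$. Hence, for all $j\ge0$,
$$T^j\ell B^jv=1-P_j,\qquad\text{where }P_j=\sum_{i<j}T^i\gamma a_i .$$

Let $e$ be the least integer for which the columns $v,Bv,\dots,B^ev$ are right linearly dependent over $D$. Since $v\ne0$, we have $e\ge1$, and
$$B^ev=\sum_{j<e}B^jv\,r_j\qquad(r_j\in D).\tag{1}$$
Multiplying (1) on the left by $T^e\ell$ and rearranging, we obtain the following equality in $E$:
$$1-\sum_{j<e}T^{e-j}r_j\;=\;P_e-\sum_{j<e}T^{e-j}P_jr_j .$$
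The left side lies in $\sum_is^iD$ and the right side lies in $\sum_is^i\gamma D$.

Suppose that $\gamma\notin\langle s\rangle\Gamma$. Then no coset $s^i\Gamma$ equals a coset $s^j\gamma\Gamma$, so by Lemma 1 both sides are zero. Thus
$$T^{-e}=\sum_{j<e}T^{-j}r_j.\tag{2}$$
By the minimality of $e$, the matrix with columns $v,\dots,B^{e-1}v$ has a left inverse over $D$. So there is a row $\varphi$ over $E$ with
$$\varphi B^jv=T^{-j}\qquad(0\le j<e).\tag{3}$$

Now (1), (2) and (3) are finitely many equalities in an ultraproduct. Hence there is a $c$ for which $T$ has nonzero image in $\Lambda_c$ and the same equalities hold in $E_c$, with $B,v,T$ replaced by their images over $\Lambda_c$ and with suitable $r_j$ and $\varphi$ over $E_c$. For the rest of the proof we work in $E_c$.

Multiply (1) on the left by $\varphi B^i$ and (2) on the left by $T^{-i}$. Comparing the results, we see by induction on $i$ that (3) holds for every $j\ge0$.

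On the other hand, $\Lambda_c$ is Noetherian, so the right $\Lambda_c$-module generated by the columns $B^jv$ $(j\ge0)$ is finitely generated. Therefore, for some $m\geq1$,
$$B^mv=\sum_{j<m}B^jv\,b_j\qquad\text{with all }b_j\in\Lambda_c .$$
Multiplying on the left by $T^m\varphi$ gives $1=\sum_{j<m}T^{m-j}b_j\in T\Lambda_c$. This is impossible, because $T$ lies in the augmentation ideal of $\Lambda_c$. $\square$

## 3. Parafree groups

Here we prove Theorem A and derive two consequences. Throughout the section $\Gamma$ is a nontrivial $p$-parafree group, $F=\Gamma_{\hat p}$, and $\Lambda$, $I$, $D$ are as in Section 2. As in the classical proof for free groups, the first step is to pass to a subgroup in which the given element lies outside the Frattini subgroup.

**3. Lemma.**

(a) *If $U$ is an open subgroup of $F$, then $F=U\Gamma=\Gamma U$, and $\Gamma\cap U$ is $p$-parafree with pro-$p$ completion $U$.*

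(b) *If $1\ne x\in F$, there is an open subgroup $U$ of $F$ with $x\in U\setminus\Phi(U)$.*

(c) *If $x\in\Gamma\setminus\Phi(F)$, there is a homomorphism $\psi:\Gamma\to\mathbb Z$ such that $\psi(x)$ is prime to $p$.*

*Proof.* (a) The first assertion holds because $\Gamma$ is dense. The subgroup $\Gamma\cap U$ has finite index in $\Gamma$, and $\Gamma$ induces on it its full pro-$p$ topology (cf. [20], Lemma 3.1.4). So its completion is $U$, which is a free pro-$p$ group.

(b) Let $C=\overline{\langle x\rangle}\cong\mathbb Z_p$. Choose an open normal subgroup $N$ of $F$ with $x\notin C^pN$, and put $U=CN$. Since $U/N$ is cyclic, $C^pN$ is normal of index $p$ in $U$. Hence it contains $\Phi(U)$.

(c) The group $\Gamma/[\Gamma,\Gamma]$ is finitely generated and has torsion-free pro-$p$ completion, so its torsion subgroup has order prime to $p$. Since $x\notin\Gamma^p[\Gamma,\Gamma]$, the image of $x$ in the free abelian quotient by this torsion subgroup is not divisible by $p$. Take for $\psi$ a suitable coordinate. $\square$

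Fix now $x\in\Gamma\setminus\Phi(F)$ and $\psi$ as in (c), and extend $\psi$ to a continuous homomorphism $F\to\mathbb Z_p$. Choose $x_1=x,x_2,\dots,x_n\in\Gamma$ whose images form a basis of $\Gamma/\Gamma^p[\Gamma,\Gamma]=F/\Phi(F)$. These elements form a basis of the free pro-$p$ group $F$.

Let $\tau$ be a central variable and put $z=1+\tau$. Define a continuous homomorphism
$$\theta:F\to\Lambda[[\tau]]^\times,\qquad\theta(g)=g\,z^{-\psi(g)} .$$
Let $F$ act on the additive group of $\Lambda[[\tau]]$ by left multiplication through $\theta$. The semidirect product is a pro-$p$ group and $F$ is free. Hence there is a continuous map $\delta:F\to\Lambda[[\tau]]$ with
$$\delta(gh)=\delta(g)+\theta(g)\delta(h),\qquad\delta(x_1)=1,\qquad\delta(x_i)=0\quad(i>1).$$

If $\Gamma$ is free on $x_1,\dots,x_n$, then $\delta$ takes $\Gamma$ to Laurent polynomials in $z$. The next lemma is what survives of this in general.

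**4. Lemma.** *Let $y\in\Gamma$ and write $\delta(y)=\sum_{i\ge0}a_i\tau^i$. Then there are a row $u$, a square matrix $B$ and a column $v$ over $\Lambda\cap D$ such that $a_i=uB^iv$ for all $i\geq 0$.*

*Proof.* Choose $y_1=y,y_2,\dots,y_r$ so that the $x_i$ and the $y_j$ together generate $\Gamma$. Since the $x_i$ generate $\Gamma$ modulo $\Gamma^p[\Gamma,\Gamma]$, there are relations
$$y_j=W_j(x_1,\dots,x_n,y_1,\dots,y_r)\qquad(1\le j\le r)\tag{4}$$
in $\Gamma$, where $W_j$ is a word in the $x_i$ followed by a product of $p$-th powers and commutators of words in all the generators. In particular, the exponent sum of each $y_l$ in each $W_j$ is divisible by $p$.

Apply $\delta$ to (4), and let $Y$ be the column with entries $\delta(y_j)$. By the rules of the Fox calculus [9], we get $(1-C)Y=b$, where $C$ is the matrix with entries $\theta(\partial W_j/\partial y_l)$. Since $\psi(\Gamma)\subseteq\mathbb Z$, both $C$ and $b$ have entries in $k[\Gamma][z,z^{-1}]$. The map sending $\Gamma$ and $z$ to $1$ takes $C$ to the matrix of exponent sums modulo $p$, which is zero.

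After multiplication by a power of $z$, the system becomes
$$\Big(\sum_{l<d}A_l\tau^l\Big)Y=\sum_{l<d}b_l\tau^l$$
for some $d\ge1$, where the $A_l$ and $b_l$ have entries in $k[\Gamma]$, and $A_0$ is congruent to the identity modulo $I$. Thus $A_0$ is invertible over $\Lambda$. It is then invertible over $E$, hence over the division subring $D$. So $A_0^{-1}$ has entries in $\Lambda\cap D$.

Write $Y=\sum_iY_i\tau^i$. Comparing coefficients shows inductively that every $Y_i$ has entries in $\Lambda\cap D$, and that
$$Y_{i+d}=-A_0^{-1}\sum_{l=1}^{d-1}A_lY_{i+d-l}\qquad(i\ge0).$$
Let $Z_i$ be the column obtained by stacking $Y_i,\dots,Y_{i+d-1}$. Then $Z_{i+1}=BZ_i$ for a fixed matrix $B$ over $\Lambda\cap D$. Take $v=Z_0$ and $u=(1,0,\dots,0)$. $\square$

*Proof of Theorem A.* Let $y=x^\gamma\in\Gamma$. It suffices to prove that $\gamma\in\overline{\langle x\rangle}\,\Gamma$, for then $y=x^g$ with $g\in\Gamma$. The last assertion of the theorem follows, since finite $p$-groups are nilpotent.

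Choose $U$ as in Lemma 3(b), and write $\gamma=\gamma_1g$ with $\gamma_1\in U$ and $g\in\Gamma$. Then $x$ and $x^{\gamma_1}=gyg^{-1}$ both lie in $\Gamma\cap U$. By Lemma 3(a) we may replace $\Gamma$ by $\Gamma\cap U$ and $\gamma$ by $\gamma_1$. So we assume that $x\notin\Phi(F)$, and we use the maps $\psi,\theta,\delta$ defined above.

The integer $m=\psi(x)$ is a unit of $\mathbb Z_p$. Let $s=x^{1/m}\in\overline{\langle x\rangle}$, so that $\psi(s)=1$. Replacing $\gamma$ by $s^{-\psi(\gamma)}\gamma$, we may also assume that $\psi(\gamma)=0$. Then $\theta(\gamma)=\gamma$. Applying $\delta$ to $\gamma y=x\gamma$ gives
$$\gamma\,\delta(y)=1+(\theta(x)-1)\,\delta(\gamma).\tag{5}$$

Put $T=s-1$ and consider the additive map
$$\varepsilon:\Lambda[[\tau]]\to\Lambda,\qquad\varepsilon\Big(\sum_ic_i\tau^i\Big)=\sum_iT^ic_i .$$
For every $f\in\Lambda[[\tau]]$ we have $\varepsilon(zf)=s\,\varepsilon(f)$. Since $x$ commutes with $T$, we also have $\varepsilon(xf)=x\,\varepsilon(f)$. Therefore
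$$\varepsilon(\theta(x)f)=\varepsilon(z^{-m}xf)=s^{-m}x\,\varepsilon(f)=\varepsilon(f).$$
So $\varepsilon$ annihilates the last term of (5). Writing $\delta(y)=\sum_ia_i\tau^i$, we conclude that
$$\sum_{i\ge0}T^i\gamma a_i=1 .$$
By Lemma 4 and Proposition 2, $\gamma\in\langle s\rangle\Gamma\subseteq\overline{\langle x\rangle}\,\Gamma$. $\square$

For free groups, the second assertion of the next corollary is due to Baumslag [3].

**5. Corollary.** *Let $\Gamma$ be $p$-parafree and let $1\ne x\in\Gamma$. Then the centralizer of $x$ in $\Gamma$ is cyclic, and it is dense in the centralizer of $x$ in $\Gamma_{\hat p}$. If $x$ is a $p$-th power in every finite $p$-quotient of $\Gamma$, then it is a $p$-th power in $\Gamma$.*

*Proof.* The centralizer $C$ of $x$ in $F$ is a free pro-$p$ group with nontrivial centre, so $C\cong\mathbb Z_p$. Put $A=C\cap\Gamma$. By Theorem A, $C=\overline{\langle x\rangle}A$, and so $A$ is dense in $C$.

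By Lemma 3 there are an open subgroup $U$ containing $x$ and a homomorphism $\psi:\Gamma\cap U\to\mathbb Z$ with $\psi(x)\ne0$. Its continuous extension $U\to\mathbb Z_p$ is nonzero on $C\cap U\cong\mathbb Z_p$, hence injective there. Thus $A\cap U$ is cyclic. It has finite index in the torsion-free abelian group $A$, so $A$ is cyclic, say $A=\langle a\rangle$.

Write $x=a^t$. If $x$ is a $p$-th power in every finite $p$-quotient, then by compactness it has a $p$-th root in $F$. This root lies in $C=\overline{\langle a\rangle}$, so $p$ divides $t$. $\square$

**6. Corollary.** *A recursively presented $p$-parafree group has solvable conjugacy problem.*

*Proof.* The conjugate pairs of words can be enumerated from the presentation. Let $\Gamma_0$ be the group defined by the finitely many relations (4). Its pro-$p$ completion is generated by $x_1,\dots,x_n$ and maps onto the free pro-$p$ group $F$ of rank $n$, so this map is an isomorphism. Hence $\Gamma$ and $\Gamma_0$ have the same homomorphisms to finite $p$-groups, and these can be enumerated. By Theorem A, so can the non-conjugate pairs. $\square$

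**7. Remark.** Some hypothesis on the completion is needed in Theorem A. A non-abelian finitely generated torsion-free nilpotent group is residually $p$, but it is never conjugacy $p$-separable [11].

## 4. Closed subgroups

We now deduce Theorems B and C from Theorem A. We pass to an open subgroup of which $\bar H$ is a free factor and use the malnormality of free factors, as Ribes and Zalesskii do for free-by-finite groups [21]. In place of their action on a tree we use the double of the group along $H$, a device familiar from subgroup separability [13]. The point is that this double is again $p$-parafree. We write $\amalg$ for the free pro-$p$ product.

**8. Lemma.** *Let $\Gamma$ be $p$-parafree and let $H$ be a subgroup that is closed in the pro-$p$ topology. Suppose that $\Gamma_{\hat p}=\bar H\amalg L$ for some closed subgroup $L$. Let $\Gamma'$ be a second copy of $\Gamma$. Then the double $\Delta=\Gamma*_H\Gamma'$ is $p$-parafree.*

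*Proof.* Clearly $\Delta$ is finitely generated. A homomorphism from $\Delta$ to a finite $p$-group is the same as a pair of continuous homomorphisms from $\Gamma_{\hat p}$ that agree on $H$, and hence on $\bar H$. Therefore $\Delta_{\hat p}=\bar H\amalg L\amalg L'$, where $L'$ is a copy of $L$. The factors are isomorphic to closed subgroups of a free pro-$p$ group, so they are free, and so is $\Delta_{\hat p}$.

It remains to show that each $1\ne g\in\Delta$ survives in a finite $p$-quotient. If $g$ lies in $\Gamma$ or $\Gamma'$, use the folding map $\Delta\to\Gamma$. Otherwise $g$ is an alternating product of elements of $\Gamma\setminus H$ and $\Gamma'\setminus H$. Since $H$ is closed, there is a finite $p$-quotient $P$ of $\Gamma$ in which none of these finitely many syllables falls into the image $P_0$ of $H$. Then $g$ has nontrivial image in $P*_{P_0}P$. The kernel of the folding map $P*_{P_0}P\to P$ acts freely on the Bass–Serre tree, so it is free. Thus $P*_{P_0}P$ is an extension of a free group by a finite $p$-group, and it is residually $p$ [10]. $\square$

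*Proof of Theorem B.* Put $F=\Gamma_{\hat p}$. By the pro-$p$ version of M. Hall's theorem, a finitely generated closed subgroup of $F$ is a free factor of an open subgroup ([14]; cf. [20], Section 9.1). So there is an open subgroup $U=\bar H\amalg L$.

Write $\gamma=g\gamma_1$ with $g\in\Gamma$ and $\gamma_1\in U$. Then $(x^g)^{\gamma_1}\in\bar H$, and so $x^g\in\Gamma\cap U$. By Lemma 3(a) we may replace $\Gamma$, $x$, $\gamma$ by $\Gamma\cap U$, $x^g$, $\gamma_1$. So we assume that $F=\bar H\amalg L$.

Let $\Delta=\Gamma*_H\Gamma'$, and let $x'\in\Gamma'$ and $\gamma'\in\Gamma'_{\hat p}$ be the copies of $x$ and $\gamma$. The two copies of $\bar H$ are identified in $\Delta_{\hat p}$, so $x^\gamma=(x')^{\gamma'}$ there. By Lemma 8 and Theorem A, $x$ and $x'$ are conjugate in $\Delta$.

Consequently, in the Bass–Serre tree of $\Delta$, the element $x$ fixes both the vertex with stabilizer $\Gamma$ and a vertex of the other type. It therefore fixes an edge at the first vertex. This means that $x^c\in H$ for some $c\in\Gamma$.

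Now $1\ne x^\gamma\in\bar H\cap\bar H^{c^{-1}\gamma}$. A factor of a free pro-$p$ product is malnormal ([20], Theorem 9.1.12), so $c^{-1}\gamma\in\bar H$. Hence $\gamma\in\Gamma\bar H$.

Finally, in the original group, write $\gamma=c\kappa$ with $c\in\Gamma$ and $\kappa\in\bar H$. Then $x^c\in\bar H\cap\Gamma=H$, so $H$ is conjugacy $p$-distinguished. $\square$

*Proof of Theorem C.* We may assume that $K\ne1$.

(a) By compactness, $K^\gamma\le\bar H$ for some $\gamma\in\Gamma_{\hat p}$. Apply Theorem B to any nontrivial element of $K$. It gives $\gamma=c\kappa$ with $c\in\Gamma$ and $\kappa\in\bar H$. Then $K^c\le\bar H\cap\Gamma=H$.

(b) Now compactness gives $\gamma$ with $\bar K^\gamma=\bar H$. Write $\gamma=c\kappa$ as in (a). Then $\bar K^c=\bar H$, and intersecting with $\Gamma$ yields $K^c=H$. $\square$

## 5. Free $\mathbb Q$-groups

In this last section we prove Theorem D. Let $G$ be the free $\mathbb Q$-group on a set $X$. We recall two known facts about it.

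The first is that $G$ is built by adjoining roots ([2]; cf. [17], Section 8, and [12]). Every finite subset of $G$ lies in the last term of a chain of subgroups $G_0\le G_1\le\dots\le G_r$, where $G_0$ is the free group on a finite set $X_0\subseteq X$ and
$$G_{i+1}=G_i*_{w_i=t_i^{n_i}}\langle t_i\rangle ,$$
with $\langle w_i\rangle$ a maximal abelian subgroup of $G_i$.

The second is Theorem 1.2 of [12]. Let $H_0$ be a free group of finite rank, embedded in its pro-$p$ completion $F$. Suppose that $H_{i+1}=\langle H_i,B_i\rangle$, where each $B_i$ is a finitely generated abelian subgroup of $F$ and $A_i=H_i\cap B_i$ is a maximal abelian subgroup of $H_i$. Then the natural maps $H_i*_{A_i}B_i\to H_{i+1}$ are isomorphisms.

**9. Lemma.** *If $p$ divides none of the $n_i$, then $G_r$ is $p$-parafree, and its pro-$p$ completion is the free pro-$p$ group $F$ on $X_0$.*

*Proof.* In a pro-$p$ group every element has a unique $n_i$-th root. So every homomorphism from $G_0$ to a pro-$p$ group extends uniquely to $G_r$, and $(G_r)_{\hat p}=F$.

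Suppose inductively that $G_i$ embeds in $F$, and let $B_i$ be the subgroup generated by the image of $t_i$. Then $G_i\cap B_i$ is abelian and contains $\langle w_i\rangle$, so it equals $\langle w_i\rangle$. By the theorem just quoted, $G_{i+1}$ embeds in $F$. $\square$

*Proof of Theorem D.* Let $g,h\in G$ be conjugate in every torsion-free nilpotent quotient of $G$. Choose $G_r$ containing $g$ and $h$, and choose $p$ and $F$ as in Lemma 9. By Theorem A it is enough to show that $g$ and $h$ are conjugate in every finite continuous quotient $P$ of $F$.

Let $R$ be the ring of power series over $\mathbb Q$ in non-commuting variables $\xi_x$ $(x\in X_0)$, and let $J$ be the ideal of series with zero constant term. Then $1+J$ is a $\mathbb Q$-group. So there is a homomorphism $\mu:G\to1+J$ with $\mu(x)=1+\xi_x$ for $x\in X_0$ and $\mu(x)=1$ for $x\in X\setminus X_0$.

The groups $(1+J)/(1+J^c)$ are torsion-free nilpotent, so $\mu(g)$ and $\mu(h)$ are conjugate modulo $J^c$ for every $c$. Hence $f=\mu(g)-\mu(h)$ is, modulo each $J^c$, a ring commutator. It follows that for every monomial, the coefficients in $f$ of its distinct cyclic rotations add up to zero.

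The binomial coefficients $\binom{1/n_i}{j}$ are $p$-adic integers. So $\mu(G_r)$ consists of series with $p$-integral coefficients. By uniqueness of roots, $\mu$ agrees on $G_r$ with the map
$$G_r\to F\subseteq\mathbb Z_p[[F]]=\mathbb Z_p\langle\!\langle\xi_x\mid x\in X_0\rangle\!\rangle ,$$
where the last identification is the Magnus–Lazard isomorphism $x\mapsto1+\xi_x$. Thus $f$ has coefficients in $\mathbb Z_p$. By the preceding paragraph, each of its homogeneous components is a $\mathbb Z_p$-linear combination of differences $ab-ba$, with $a$ and $b$ monomials.

Consider the continuous map $\mathbb Z_p[[F]]\to\mathbb Z_p[P]\to\mathbb Z_p$ that adds up the coefficients over the conjugacy class of the image of $g$ in $P$. It is $\mathbb Z_p$-linear and vanishes on ring commutators, so it vanishes on $f$. Its value on $g$ is $1$, and therefore its value on $h$ is $1$. So $g$ and $h$ are conjugate in $P$. $\square$
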